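# Chevalley's theorem for arbitrary Nash groups, and the classification of real Nash groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Sun proved Chevalley's theorem for connected affine Nash groups. We remove the affineness hypothesis, and we determine exactly which Nash groups satisfy their conclusion unchanged. The proof rests on a classification of all connected real Nash groups, and of the homomorphisms between them, in terms of algebraic groups and lattices. This solves the classification problem as formulated by Pillay.

## 1. Introduction

Nash manifolds here are real and Hausdorff, and have a finite atlas. They are not assumed to be *affine*, that is, Nash embeddable in some $\mathbb R^n$. A Nash group is *almost linear* if it has a Nash homomorphism with finite kernel to some $\mathrm{GL}_n(\mathbb R)$. An *abelian Nash manifold* is a connected affine Nash group with no nontrivial connected almost linear Nash subgroup.

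### Previous results

Fang and Sun [FS, Theorem 1.2] proved:

> A connected **affine** Nash group $G$ has a unique connected normal almost linear Nash subgroup $L$ such that $G/L$ is an abelian Nash manifold.

Also in the affine setting, Can [Ca] proved Rosenlicht's decomposition, and Bao and Chen [BC] classified abelian Nash manifolds.

Without affineness, the following was known.

* Hrushovski and Pillay [HP1] proved that every Nash group is locally Nash isomorphic to a real algebraic group near the identity.
* Madden and Stanton [MS] classified one-dimensional Nash groups. Baro, de Vicente and Otero [BVO] classified connected commutative locally Nash groups of dimension two.
* Bao, Chen and Hu [BCH] classified connected commutative locally Nash groups in all dimensions, and determined which are Nash and which are affine. Pillay [P2, §2.2] also reports an unpublished solution of the commutative case with Starchenko.
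* Conversano and Pillay [CP] gave decomposition theorems for groups definable in o-minimal structures. Conversano, Onshuus and Post [COP] determined which Lie groups are isomorphic to groups definable in some o-minimal expansion of the real field. These results do not determine Nash structures.

By [HP1], a connected Nash group is a quotient of the universal cover of a real algebraic group by a discrete subgroup. Pillay [P2, §2.2] asks which such quotients carry a compatible Nash structure. The classification of real Nash groups is still listed as open in [PYZ].

### The classification

Sans-serif letters denote algebraic groups over $\mathbb R$, not necessarily linear, and Gothic letters denote Lie algebras. For a connected algebraic group $\mathsf H$ we use the following notation.

* $H=\mathsf H(\mathbb R)^\circ$, and $p:\widetilde H\to H$ is the universal cover.
* $\mathsf H_{\rm lin}$ is the largest connected linear subgroup. By Chevalley's theorem, $\mathsf H/\mathsf H_{\rm lin}$ is an abelian variety.
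* $\mathfrak r$ is the radical of $\mathfrak h$, and $\mathfrak m=\mathfrak h/\mathfrak r$.
* $\widetilde M$ is the simply connected Lie group with Lie algebra $\mathfrak m$, and $\mu:\widetilde H\to\widetilde M$ is the natural homomorphism. The centre $Z(\widetilde M)$ is discrete and finitely generated.

A subalgebra of $\mathfrak h$ is *algebraic* if it is the Lie algebra of an algebraic subgroup.

Call a connected algebraic subgroup $\mathsf D\subset\mathsf H$ *admissible* if it contains $[\mathsf H,\mathsf H]$ and $\mathsf D/[\mathsf H,\mathsf H]\cong\mathbb G_a^r\times\mathbb G_m^s$ for some $r,s\ge0$. Put $V=\mathfrak h/\mathfrak d$. Let $\lambda:\widetilde H\to (V,+)$ be the homomorphism whose differential is the projection.

**Definition.** A *datum* is a triple $\Delta=(\mathsf H,\mathsf D,\Gamma)$, where $\mathsf H$ is connected, $\mathsf D$ is admissible, and $\Gamma$ is a finitely generated central subgroup of $\widetilde H$ such that
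$$
(\lambda,\mu):\ \Gamma\otimes\mathbb R\longrightarrow V\oplus\bigl(Z(\widetilde M)\otimes\mathbb R\bigr)\quad\text{is bijective.}\tag{$*$}
$$
A *morphism* $\Delta\to\Delta'$ is a Lie homomorphism $\varphi:\widetilde H\to\widetilde H'$ such that the graph of $d\varphi$ is algebraic, $d\varphi(\mathfrak d)\subset\mathfrak d'$, and $\varphi(\Gamma)\subset\Gamma'$.

**Theorem A.**

1. *For each datum $\Delta$, the group $\widetilde H/\Gamma$ has a canonical Nash group structure $G(\Delta)$. The functor $\Delta\mapsto G(\Delta)$ is an equivalence from the category of data to the category of all connected Nash groups.*
2. *Let $\mathsf H$ be any connected algebraic group and $\Gamma$ any discrete normal subgroup of $\widetilde H$. The Nash group structures on $\widetilde H/\Gamma$ compatible with its locally Nash structure correspond bijectively to the subgroups $\mathsf D$ for which $(\mathsf H,\mathsf D,\Gamma)$ is a datum.*

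Part 2 answers Pillay's question. By part 1, $G(\Delta)\cong G(\Delta')$ exactly when there are isogenies $\mathsf H\leftarrow\mathsf J\to\mathsf H'$, with $\mathsf J$ connected, that match $\Gamma$ with $\Gamma'$ and $\mathfrak d$ with $\mathfrak d'$. The invariant $\mathsf D$ is needed even for commutative groups (Example 1).

### Chevalley's theorem

Levi subgroups are taken in the sense of Lie theory. They need not be closed or semialgebraic.

**Theorem B.** *Let $G$ be any connected Nash group, and let $(\mathsf H,\mathsf D,\Gamma)$ be a datum for it.*

1. *The set*
$$C=\{g\in G: f(g)=f(1)\text{ for all Nash functions } f:G\to\mathbb R\}$$
*is a connected central Nash subgroup. It is the smallest normal Nash subgroup with affine quotient, and its Lie algebra is that of the Zariski closure of $p(\Gamma)$. There is a unique connected normal Nash subgroup $P\supset C$ such that $P/C$ is almost linear and $G/P$ is an abelian Nash manifold.*

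2. *$G$ has a largest connected normal almost linear Nash subgroup $L$. The quotient $Q=G/L$ has compact centre. The group $Q/Z(Q)$ is the product of the adjoint groups of those simple factors of a Levi subgroup of $G$ that have infinite centre. In particular, $G$ is an extension of a compact commutative Nash group by a connected almost linear one if and only if its Levi subgroups have finite centre.*

3. *Let $\widehat H_{\rm lin}\subset\widetilde H$ be the connected Lie subgroup with Lie algebra $\operatorname{Lie}\mathsf H_{\rm lin}$. The conclusion of the Fang–Sun theorem holds for $G$ if and only if $p(\Gamma\cap\widehat H_{\rm lin})$ is finite and $p(\Gamma)$ has finite image in $(\mathsf H/\mathsf H_{\rm lin})(\mathbb R)$.*

For affine $G$ we have $C=1$, and part 1 is the theorem of Fang and Sun.

A simple Lie group with infinite centre is of noncompact Hermitian type. So $G/L$ is compact and commutative whenever $\mathfrak m$ has no such factor, for instance when $G$ is solvable. Section 6 shows that every product of Hermitian factors occurs in part 2, and that part 3 includes non-affine groups.

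## 2. Preliminaries

A map is *locally Nash* if it is Nash, in charts, near each point. Covering groups of Nash groups, and their quotients by discrete normal subgroups, inherit local Nash charts. A continuous lift of a locally Nash map to such a covering is locally Nash.

We use standard facts about algebraic groups [Bo, Br], Lie groups [Kn] and semialgebraic sets [BCR]. In particular, a semialgebraic subset of a Nash manifold has finitely many connected components, all semialgebraic. The quotient of a semialgebraic set by a semialgebraic equivalence relation can be identified with a semialgebraic set of representatives.

We also use the following results.

**(F1)** [P1; see also P2, §2.2] Every semialgebraic group is semialgebraically isomorphic to a Nash group. Semialgebraic homomorphisms of Nash groups are Nash, and semialgebraic subgroups are closed Nash subgroups. Consequently, quotients by normal Nash subgroups are Nash groups.

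**(F2)** [HP1, Theorem A] For every Nash group $G$ there are a connected algebraic group $\mathsf H$ and a Nash isomorphism of local groups between neighbourhoods of $1$ in $G$ and in $\mathsf H(\mathbb R)$.

**(F3)** [CP, Propositions 2.1 and 2.2] A connected solvable Nash group has a largest normal torsion-free Nash subgroup. This subgroup is connected, and the quotient by it is compact and commutative.

**(F4)** [HP1, HP2; FS, Theorem 3.3 and Lemmas 3.6, 3.7] A Nash group $G$ is affine if and only if it has a Nash homomorphism with finite kernel to some $\mathsf E(\mathbb R)$. Suppose that $G$ is connected and that the image is Zariski dense. Then $G$ is almost linear if and only if $\mathsf E$ is linear, and $G$ is an abelian Nash manifold if and only if $\mathsf E$ is an abelian variety.

**(F5)** [FS, Theorem 1.3; Su, Proposition 1.2] Nash semidirect products and quotients of almost linear Nash groups are almost linear. Hence if $P_1,P_2$ are almost linear Nash subgroups of a Nash group and $P_2$ normalizes $P_1$, then $P_1P_2$ is almost linear.

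**Lemma 2.1.** *A locally Nash map from a Nash manifold to an affine Nash manifold is Nash. This applies in particular to maps into $\mathsf H(\mathbb R)$.*

*Proof.* It suffices to treat a real function $f$ on a connected open semialgebraic set $U\subset\mathbb R^n$. It is analytic and satisfies a nontrivial polynomial relation $a(x,f(x))=0$ near one point. The relation then holds on all of $U$, so $f$ is Nash [BCR, Proposition 8.1.8]. ∎

The lemma fails for non-affine targets, as $\mathbb R\to\mathbb R/\mathbb Z$ shows.

**Lemma 2.2.** *A subalgebra $\mathfrak e\subset\mathfrak h$ is algebraic if and only if its local Lie subgroup is a germ of Nash submanifold of $H$. Hence a Lie homomorphism $\widetilde H\to\widetilde H'$ is locally Nash if and only if the graph of its differential is algebraic.*

*Proof.* Suppose the germ is Nash, and let $U$ be a small connected Nash representative. Its Zariski closure $\mathsf E$ has dimension $\dim\mathfrak e$. By the identity theorem, every nonempty open subset of $U$ is Zariski dense in $\mathsf E$. Since $U_1U_1^{-1}\subset U$ for a small neighbourhood $U_1$ of $1$ in $U$, the variety $\mathsf E$ is a subgroup. Its Lie algebra is $\mathfrak e$.

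The converse is clear. For the last assertion, apply the first to the graph and then translate. ∎

**Lemma 2.3.** *Call an algebraic group* split solvable *if it is connected, linear and solvable, and its maximal tori are split.*

*The map $\mathsf D\mapsto\mathsf N:=\operatorname{rad}\mathsf D$ is a bijection from the admissible subgroups of $\mathsf H$ to the normal split solvable subgroups with $\mathfrak h/\mathfrak n$ reductive. We have $\mathfrak d=\mathfrak n+[\mathfrak h,\mathfrak h]$, and there is an exact sequence*
$$
1\to\widetilde N\to\widetilde H\xrightarrow{(\lambda,\mu)}V\times\widetilde M\to1,\tag{1}
$$
*where $p$ maps $\widetilde N$ isomorphically onto $N=\mathsf N(\mathbb R)^\circ$. The group $N$ is contractible and torsion-free.*

*Proof.* Rosenlicht's decomposition gives $\mathsf H=Z(\mathsf H)\,\mathsf H_{\rm lin}$ (see [Br]). Thus $[\mathsf H,\mathsf H]=[\mathsf H_{\rm lin},\mathsf H_{\rm lin}]$ is linear and its radical is unipotent.

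Let $\mathsf D$ be admissible. Then $\mathsf D$ is linear, and the kernel of $\mathsf N\to\mathsf D/[\mathsf H,\mathsf H]$ has unipotent identity component. A maximal torus of $\mathsf N$ therefore maps with finite kernel to a split torus, so it is split. Hence $\mathsf N$ is split solvable, and $N$ is contractible and torsion-free.

Since $\mathfrak n=\mathfrak d\cap\mathfrak r$ and $\mathfrak d+\mathfrak r=\mathfrak h$, we get $\mathfrak h/\mathfrak n\cong V\times\mathfrak m$ and $\mathfrak d=\mathfrak n+[\mathfrak h,\mathfrak h]$. As $V\times\widetilde M$ is simply connected, the kernel $\widetilde N$ of $(\lambda,\mu)$ is connected. It covers $N$, so it is isomorphic to $N$.

Conversely, given $\mathsf N$, put $\mathsf D=\mathsf N[\mathsf H,\mathsf H]$. Then $\mathsf D/[\mathsf H,\mathsf H]$ is commutative and split solvable, so $\mathsf D$ is admissible. Its radical is $\mathsf N$ because $\mathfrak d/\mathfrak n$ is semisimple. ∎

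The natural map $V\times Z(\widetilde M)\to V\oplus(Z(\widetilde M)\otimes\mathbb R)$ is proper and has cocompact image. So $(*)$ is equivalent to
$$
(\lambda,\mu):\Gamma\to V\times Z(\widetilde M)\ \text{ has finite kernel and discrete cocompact image.}\tag{$**$}
$$
In particular, for a datum, $\Gamma$ is discrete in $\widetilde H$. Also $\Gamma\cap\widetilde N=1$, because this group is finite and torsion-free.

## 3. The Nash group of a datum

Fix a datum $\Delta$, and let $q:\widetilde H\to\widetilde H/\Gamma$ be the quotient map. For a group $E$, let $X_k(E)$ be the set of products of $k$ commutators $[x,y]=xyx^{-1}y^{-1}$.

**Lemma 3.1.** *There are a compact set $B\subset\widetilde H$ and an integer $k\geq 0$ such that $\widetilde H=\Gamma\, B\,X_k(\widetilde H)\,\widetilde N$.*

*Proof.* The adjoint group $M=\widetilde M/Z(\widetilde M)$ has a Cartan decomposition $M=K_0\exp(\mathfrak a)K_0$ with $K_0$ compact. Let $h_1,\dots,h_k$ be the coroots of the simple restricted roots. They form a basis of $\mathfrak a$. If $s_i\in K_0$ represents the corresponding reflection, then
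$$\exp(th_i)=[\exp(th_i/2),s_i].$$
Thus $\exp\mathfrak a\subset X_k(M)$. Since $X_k(M)$ is invariant under conjugation, $M=K_0X_k(M)$.

Choose a compact set $B_1\subset\widetilde H$ mapping onto $K_0$. Then
$$\widetilde H=\mu^{-1}(Z(\widetilde M))\,B_1X_k(\widetilde H).$$
By (1) and $(**)$, we have $\mu^{-1}(Z(\widetilde M))=\Gamma B_2\widetilde N$ for some compact $B_2$. Since $\widetilde N$ is normal, $B=B_2B_1$ works. ∎

Cover $B$ by finitely many small charts. This gives a finite disjoint union $\Omega$ of open balls and a locally Nash map $c:\Omega\to\widetilde H$ whose image is relatively compact and contains $B$.

Let $E$ be either $H$ or $\widetilde H/\Gamma$. For $x,y\in E$, the commutator $[\tilde x,\tilde y]$ of lifts to $\widetilde H$ does not depend on the lifts. So we have a locally Nash map
$$
w_E:\Omega\times E^{2k}\times\widetilde N\to\widetilde H,\qquad
(\omega,x_1,y_1,\dots,x_k,y_k,n)\mapsto c(\omega)[\tilde x_1,\tilde y_1]\cdots[\tilde x_k,\tilde y_k]\,n.\tag{2}
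$$
The map $qw_E$ is surjective by Lemma 3.1. The map $\lambda w_E$ is bounded, because $\lambda$ kills commutators and $\widetilde N$.

The next proposition generalizes the construction in [CP, Example 2.10], which uses the description of universal covers in [HPP, §8].

**Proposition 3.2.** *The group $\widetilde H/\Gamma$ has a compatible Nash group structure $G(\Delta)$ with the following property. For every Nash manifold $Y$ and every locally Nash map $u:Y\to\widetilde H$,*
$$
qu:Y\to G(\Delta)\text{ is Nash}\iff\lambda u(Y)\text{ is bounded in }V.\tag{3}
$$

*Proof.* Call such a map $u$ *tame* if $\lambda u(Y)$ is bounded. If $u,v$ are tame, so are $y\mapsto u(y)^{-1}$ and $(y,z)\mapsto u(y)v(z)$.

*Step 1: if $u$ is tame, then $u^{-1}(\Gamma)$ is semialgebraic.*

By Lemma 2.1, $pu$ is Nash. Let $\beta:H\to\mathrm{GL}(\mathfrak m)$ be the adjoint action. The kernel of $\beta p$ is $\mu^{-1}(Z(\widetilde M))$, which contains $\Gamma$.

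The set $Y_0=(\beta pu)^{-1}(1)$ is semialgebraic and contains $u^{-1}(\Gamma)$. The continuous map $\mu u$ sends $Y_0$ into the discrete group $Z(\widetilde M)$, so $\mu u(Y_0)$ is finite. Hence $(\lambda,\mu)(u(Y)\cap\Gamma)$ is relatively compact in $V\times Z(\widetilde M)$. By $(**)$, the set $u(Y)\cap\Gamma$ is finite.

For each $\gamma$ in this set, $u^{-1}(\gamma)$ is open and closed in the semialgebraic set $(pu)^{-1}(p(\gamma))$, because $p$ has discrete fibres. So it is a union of connected components of that set, and is semialgebraic.

*Step 2: the Nash structure.*

Give $\widetilde N$ the Nash structure of $N$. Then $w=w_H$ is a tame map on the Nash manifold $W=\Omega\times H^{2k}\times\widetilde N$. By Step 1, for any tame $u$, the conditions
$$
w(a)^{-1}w(b)\in\Gamma,\qquad w(a)w(b)w(b')^{-1}\in\Gamma,\qquad u(y)^{-1}w(a)\in\Gamma
$$
define semialgebraic subsets of $W^2$, $W^3$ and $Y\times W$ respectively.

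The first condition identifies $\widetilde H/\Gamma$, through $qw$, with a semialgebraic quotient of $W$. The second says that its group law is semialgebraic. The third says that $qu$ is semialgebraic. Let $G(\Delta)$ be the Nash group given by (F1).

To check compatibility, take for $u$ a small chart of $\widetilde H$. The semialgebraic map $qu$ is Nash on a nonempty open set. Thus the identity homomorphism $\widetilde H/\Gamma\to G(\Delta)$ is locally Nash near one point, hence everywhere. It is a bijective Lie homomorphism with connected source, so it is a Lie isomorphism. Its inverse is then locally Nash as well.

For tame $u$, the map $qu$ is now both analytic and semialgebraic, so it is Nash.

*Step 3: if $qu$ is Nash, then $u$ is tame.*

The set $S=\{(y,a)\in Y\times W:qu(y)=qw(a)\}$ is semialgebraic and projects onto $Y$. The continuous map $(y,a)\mapsto u(y)w(a)^{-1}$ from $S$ to $\Gamma$ has a finite image $\Gamma_0$. So $u(Y)\subset\Gamma_0\,w(W)$, and $\lambda u(Y)$ is bounded. ∎

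Applying (3) to $N\cong\widetilde N\subset\widetilde H$ shows that $q(\widetilde N)$ is a Nash subgroup of $G(\Delta)$, Nash isomorphic to $N$.

**Proposition 3.3.** *Let $\Delta,\Delta'$ be data. Let $G$ be $\widetilde H/\Gamma$ with any compatible Nash group structure in which $q(\widetilde N)$ is a Nash subgroup. Let $\varphi:\widetilde H\to\widetilde H'$ be a locally Nash homomorphism with $\varphi(\Gamma)\subset\Gamma'$. Then the induced map $f:G\to G(\Delta')$ is Nash if and only if $d\varphi(\mathfrak d)\subset\mathfrak d'$.*

*Proof.* Give $\widetilde N$ the Nash structure of the subgroup $q(\widetilde N)\subset G$. Its inclusion in $\widetilde H$ is locally Nash.

Suppose $f$ is Nash. By (3), $\lambda'\varphi(\widetilde N)$ is a bounded subgroup of the vector space $V'$, so it is zero. Thus $d\varphi(\mathfrak n)\subset\mathfrak d'$. Since $\mathfrak d=\mathfrak n+[\mathfrak h,\mathfrak h]$, we get $d\varphi(\mathfrak d)\subset\mathfrak d'$.

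Conversely, suppose $d\varphi(\mathfrak d)\subset\mathfrak d'$. Then $\lambda'\varphi=\ell\lambda$ for a linear map $\ell:V\to V'$. Choose the balls in $\Omega$ small enough that $qc:\Omega\to G$ is Nash. The surjection
$$\psi=qw_G:\Omega\times G^{2k}\times\widetilde N\to G$$
is Nash, because by (2) it is built from $qc$, the inclusion of $q(\widetilde N)$, and the group operations of $G$.

The map $\lambda'\varphi w_G=\ell\lambda w_G$ is bounded, so $f\psi=q'\varphi w_G$ is Nash by (3). The graph of $f$ is the image of $(\psi,f\psi)$, so it is semialgebraic. Since $f$ is analytic, it is Nash. ∎

## 4. Proof of Theorem A

A Nash homomorphism $G(\Delta)\to G(\Delta')$ lifts uniquely to a locally Nash homomorphism $\widetilde H\to\widetilde H'$ carrying $\Gamma$ into $\Gamma'$. By Lemma 2.2 and Proposition 3.3, $\Delta\mapsto G(\Delta)$ is therefore a fully faithful functor. Applied to the identity of $\widetilde H$, Proposition 3.3 also shows that different subgroups $\mathsf D$ give different Nash structures on $\widetilde H/\Gamma$.

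Let $G$ be any connected Nash group. The local isomorphism in (F2) extends to an isomorphism of universal covers, which is locally Nash. So $G$ is some $\widetilde H/\Gamma$ with a compatible Nash structure. Both parts of the theorem now follow from this claim.

**Claim.** *Let $\Gamma$ be a discrete normal subgroup of $\widetilde H$, and let $G$ be $\widetilde H/\Gamma$ with a compatible Nash group structure. Then there is a datum $\Delta=(\mathsf H,\mathsf D,\Gamma)$ such that the identity $G\to G(\Delta)$ is a Nash isomorphism.*

Note that $\Gamma\cong\pi_1(G)$ is central and finitely generated.

*Step 1: a torsion-free subgroup of $G$.*

Let $R_1$ be the kernel of the adjoint action of $G$ on $\mathfrak m$. It is a Nash subgroup, so it has finitely many components. Its identity component $R$ is the radical of $G$.

Let $N_G$ be the subgroup of $R$ given by (F3). It is invariant under Nash automorphisms of $R$, so it is normal in $G$. The compact torus $R/N_G$ is normal in the connected group $G/N_G$, hence central. Put $\mathfrak n=\operatorname{Lie}N_G$. Then $\mathfrak h/\mathfrak n$ is reductive, and $R_1/N_G$ is compact.

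*Step 2: $\mathfrak n$ is the Lie algebra of a split solvable subgroup of $\mathsf H$.*

The connected Lie group $N_G$ is torsion-free. So its maximal compact subgroup is trivial, and it is contractible. Hence $q$ restricts to an isomorphism $\widetilde N\to N_G$, where $\widetilde N$ is the identity component of $q^{-1}(N_G)$.

The homomorphism $p\circ(q|_{\widetilde N})^{-1}:N_G\to H$ is locally Nash, hence Nash by Lemma 2.1. Its kernel is discrete and semialgebraic, hence finite, hence trivial. By Lemma 2.2 its image is $N=\mathsf N(\mathbb R)^\circ$ for a connected algebraic subgroup $\mathsf N$. This subgroup is normal and solvable, because $\mathfrak n$ is a solvable ideal.

Let $\mathsf A=\mathsf N/\mathsf N_{\rm lin}$. The contractible group $N$ maps onto the compact torus $\mathsf A(\mathbb R)^\circ$, and the kernel has finitely many components. So this torus has finite fundamental group, and $\mathsf A=0$. Thus $\mathsf N$ is linear. It contains no nontrivial anisotropic torus, since $N$ is torsion-free. So it is split solvable.

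By Lemma 2.3, $\mathsf D=\mathsf N[\mathsf H,\mathsf H]$ is admissible, and $\widetilde N$ is the kernel in (1).

*Step 3: the lattice condition.*

Since $\Gamma\cap\widetilde N=1$, the map $(\lambda,\mu)$ embeds $\Gamma$ as a subgroup $\Gamma_1$ of $V\times Z(\widetilde M)$. The group $\Gamma\widetilde N=q^{-1}(N_G)$ is closed. So $\Gamma_1$ is closed and countable, hence discrete.

Finally, $q^{-1}(R_1)=\mu^{-1}(Z(\widetilde M))$, so
$$(V\times Z(\widetilde M))/\Gamma_1\cong R_1/N_G$$
is compact. This proves $(**)$, so $\Delta=(\mathsf H,\mathsf D,\Gamma)$ is a datum.

By Proposition 3.3, the identity $G\to G(\Delta)$ is Nash. Its inverse is semialgebraic, hence Nash. This proves the claim and Theorem A. ∎

**Remark.** Disconnected groups reduce to Theorem A. A Nash group structure on a Lie group $G$ with finitely many components is the same as a Nash group structure on $G^\circ$ for which conjugation by each element of $G$ is Nash. Indeed, one translates the structure to the other cosets. So the condition is that these conjugations lift to automorphisms of the datum of $G^\circ$.

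## 5. Proof of Theorem B

Let $G=G(\Delta)$. If $P$ is a connected Nash subgroup of $G$, Lemma 2.2 gives a connected algebraic subgroup $\mathsf P\subset\mathsf H$ with the same Lie algebra. Let $\widehat P$ be the identity component of $q^{-1}(P)$. It covers both $P$ and $\mathsf P(\mathbb R)^\circ$.

**Lemma 5.1.** *Let $K\subset P$ be connected Nash subgroups of $G$, with $K$ normal in $P$. Let $F$ be the image of $p(\Gamma\cap\widehat P)$ in $(\mathsf P/\mathsf K)(\mathbb R)$. Then $P/K$ is*

* *affine if and only if $F$ is finite;*
* *almost linear if and only if $F$ is finite and $\mathsf P/\mathsf K$ is linear;*
* *an abelian Nash manifold if and only if $F$ is finite and $\mathsf P/\mathsf K$ is an abelian variety.*

*Proof.* The group $F$ is central. Suppose it is finite, and put $\mathsf E=(\mathsf P/\mathsf K)/F$. Then $p$ induces a locally Nash homomorphism $P\to\mathsf E(\mathbb R)$ with open image. It is Nash by Lemma 2.1, and the identity component of its kernel is $K$. By (F4), $P/K$ is affine, and it is almost linear or an abelian Nash manifold exactly when $\mathsf E$ is linear or an abelian variety, respectively. Both properties of $\mathsf E$ are invariant under isogeny.

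Almost linear groups and abelian Nash manifolds are affine. So it remains to show that $F$ is finite when $P/K$ is affine. By (F4), there is then a Nash homomorphism $\phi:P\to\mathsf E_1(\mathbb R)$ with $\ker d\phi=\mathfrak k$. By Lemma 2.2, the graph of $d\phi$ is the Lie algebra of an algebraic subgroup $\mathsf J\subset\mathsf P\times\mathsf E_1$.

The homomorphism $(p,\phi q)$ maps the connected group $\widehat P$ into $\mathsf J(\mathbb R)$. So $p(\Gamma\cap\widehat P)\times1$ lies in the kernel of $\mathsf J\to\mathsf E_1$. That kernel is an algebraic group with identity component $\mathsf K\times1$. Hence $F$ is finite. ∎

### Part 1

Let $\mathsf C$ be the Zariski closure of $p(\Gamma)$, a central algebraic subgroup of $\mathsf H$. The map $p$ induces a homomorphism $G\to(\mathsf H/\mathsf C)(\mathbb R)$, which is Nash by Lemma 2.1. Let $C_0$ be the identity component of its kernel. It has Lie algebra $\mathfrak c$, so it is central. By (F4), $G/C_0$ is affine. Nash functions separate the points of an affine Nash manifold, so $C\subset C_0$.

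Conversely, let $f$ be a Nash function on $G$, and put $\tilde f=fq$. Pullback by $p$ embeds the function field $\mathbb R(\mathsf H)$ in the field of meromorphic functions on the connected analytic manifold $\widetilde H$. The function $\tilde f$ satisfies an algebraic equation over $\mathbb R(\mathsf H)$ locally, hence globally. Let $m$ be its monic minimal polynomial.

Translation by $\gamma\in\Gamma$ fixes $\tilde f$ and acts on $\mathbb R(\mathsf H)$ as translation by $p(\gamma)$. So it fixes the coefficients of $m$. The stabilizer of a rational function is Zariski closed, so these coefficients are $\mathsf C$-invariant.

Apply an invariant vector field $X\in\mathfrak c$ to the identity $m(\tilde f)=0$. This gives $m'(\tilde f)\,X\tilde f=0$. Since $m'(\tilde f)\ne0$, we get $X\tilde f=0$. Thus $f$ is constant on the cosets of $C_0$, and $C=C_0$.

If $K$ is any normal Nash subgroup with $G/K$ affine, then Nash functions separate the points of $G/K$, so $C\subset K$. The existence and uniqueness of $P$ follow from the Fang–Sun theorem applied to $G/C$.

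### Part 2

By (F5), a connected normal almost linear Nash subgroup $L$ of maximal dimension contains all the others. In particular it contains $N_G=q(\widetilde N)$, which is Nash isomorphic to the linear group $N$.

Let $\mathfrak m_1\oplus\dots\oplus\mathfrak m_t$ be a Levi subalgebra of $\mathfrak h$, with each $\mathfrak m_i$ simple. Let $M_i\subset G$ be the corresponding connected Lie subgroups. We claim that
$$
M_i\subset L\iff Z(M_i)\text{ is finite}.\tag{4}
$$

If $M_i\subset L$, then $M_i$ has a linear representation with finite kernel. A connected semisimple linear Lie group has finite centre, so $Z(M_i)$ is finite.

Conversely, suppose $Z(M_i)$ is finite. Then $M_i=\widetilde M_i/\Gamma_i$, where $\Gamma_i$ has finite index in the centre of the universal cover $\widetilde M_i$. Let $\mathsf M_i$ be the adjoint algebraic group of $\mathfrak m_i$. Then $(\mathsf M_i,\mathsf M_i,\Gamma_i)$ is a datum.

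The graph of the inclusion $\mathfrak m_i\to\mathfrak h$ is a semisimple subalgebra of the Lie algebra of the linear group $\mathsf M_i\times[\mathsf H,\mathsf H]$. It is therefore algebraic [Bo, Corollary 7.9]. Also $\mathfrak m_i\subset\mathfrak d$. So $\widetilde M_i\to\widetilde H$ is a morphism of data, and $M_i$ is a Nash subgroup of $G$ by Theorem A. It is almost linear, through its adjoint representation.

Since $\mathfrak h/\mathfrak n\cong V\times\mathfrak m$, the subalgebra $\mathfrak n+\mathfrak m_i$ is an ideal. So $N_GM_i$ is normal, and it is almost linear by (F5). This proves (4).

Let $I$ be the set of indices $i$ with $Z(M_i)$ infinite. By (4), the ideal $\mathfrak l/\mathfrak n$ of $V\times\mathfrak m$ equals $V_0\times\bigoplus_{i\notin I}\mathfrak m_i$ for some subspace $V_0\subset V$. Hence
$$\operatorname{Lie}Q\cong (V/V_0)\times\bigoplus_{i\in I}\mathfrak m_i .$$
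It follows that $Q/Z(Q)\cong\prod_{i\in I}\operatorname{Ad}(M_i)$.

It also follows that $Z(Q)^\circ$ is the image of the radical $R$ of $G$. The group $R/N_G$ is the identity component of $(V\times Z(\widetilde M))/(\lambda,\mu)(\Gamma)$, so it is compact. Thus $Z(Q)^\circ$ is compact. The centre $Z(Q)$ is semialgebraic, so it has finitely many components and is compact.

The Levi subgroup $M_1\cdots M_t$ has finite centre exactly when $I=\varnothing$. In that case $Q=Z(Q)$ is compact and commutative. Conversely, if some connected normal almost linear Nash subgroup has commutative quotient, then $Q$ is commutative and $I=\varnothing$.

### Part 3

Let $K$ be a connected normal Nash subgroup of $G$. Apply Lemma 5.1 to the pairs $1\subset K$ and $K\subset G$. It shows that $K$ is almost linear with $G/K$ an abelian Nash manifold if and only if $\mathsf K=\mathsf H_{\rm lin}$ and the two stated finiteness conditions hold. This proves that the conditions are necessary. It also proves uniqueness, since the Lie algebra of $K$ is determined.

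Conversely, assume the conditions. Let $F$ be the finite image of $p(\Gamma)$ in $\mathsf A=\mathsf H/\mathsf H_{\rm lin}$. By Lemma 2.1, $p$ induces a Nash homomorphism $G\to(\mathsf A/F)(\mathbb R)$. The identity component $K$ of its kernel satisfies $\mathsf K=\mathsf H_{\rm lin}$, as required. ∎

**Corollary 5.2.** *Every connected Nash group with finite fundamental group is almost linear.*

*Proof.* If $\Gamma$ is finite, then $(*)$ gives $V=0$. So $\mathsf H=\mathsf D$ is linear, and Lemma 5.1 applies. ∎

## 6. Examples and sharpness

**Example 1: the locally Nash group does not determine the Nash group.** Take $\mathsf H=\mathbb G_a\times\mathbb G_m$, and let $\Gamma\subset\mathbb R\times\mathbb R_{>0}$ be generated by $(1,2)$. Both $\mathsf D=\mathbb G_a$ and $\mathsf D=\mathbb G_m$ satisfy $(*)$. The two Nash groups have the same underlying locally Nash group. They are not Nash isomorphic, because $\mathbb G_a$ and $\mathbb G_m$ are not isogenous.

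**Example 2: the Fang–Sun conclusion for non-affine groups.** Let $\mathsf E$ be either $\mathrm{SO}_2$ or an elliptic curve, and let $\tau$ generate $\pi_1(\mathsf E(\mathbb R)^\circ)$. Take
$$\mathsf H=\mathbb G_a\times\mathsf E,\qquad \mathsf D=\mathbb G_a,\qquad \Gamma=\langle(1,\tau)\rangle .$$
Since $p(\Gamma)$ is infinite, $G$ is not affine. Hence $L=N_G\cong\mathbb R$ and $G/L\cong\mathsf E(\mathbb R)^\circ$.

If $\mathsf E$ is an elliptic curve, then $G$ is a non-affine group satisfying the Fang–Sun conclusion. If $\mathsf E=\mathrm{SO}_2$, that conclusion fails. So "compact commutative Nash group" cannot be replaced by "abelian Nash manifold" in Theorem B(2).

**Example 3: all Hermitian factors occur.** This is a variant of [CP, Example 2.10]. Let $M=\mathsf M(\mathbb R)^\circ$ be any product of adjoint simple groups of noncompact Hermitian type. Choose a homomorphism $\chi:Z(\widetilde M)\to\mathbb R$ with finite kernel whose image meets $\mathbb Z$ only in $0$. Take
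$$\mathsf H=\mathbb G_a\times\mathsf M,\qquad \mathsf D=\mathsf M,\qquad \Gamma=\{(\chi(z)+n,\,z): n\in\mathbb Z,\ z\in Z(\widetilde M)\}.$$
This is a datum. Since $\Gamma\cap\widetilde M$ is finite, every simple factor of the Levi subgroup has infinite centre. So $L$ lies in the radical $\mathbb R/\mathbb Z$, which is one-dimensional and is not affine by Lemma 5.1. Therefore $L=1$, $Q=G$, and $Q/Z(Q)\cong M$.
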